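\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.4in,top=1.2in,right=1.4in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[A short proof of gap rigidity]{A short proof of gap rigidity for compact Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

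\begin{abstract}
Ding proved that a compact curve with everywhere generic tangent vectors in an irreducible compact Hermitian symmetric space of tube type is a translate of the diagonal of a maximal polysphere. We deduce this from a degree count on the curve, without classification and without a parameter space of curves. We also give a short uniform proof that the Chow space of an $(H_2)$-subspace is affine, and we remove the second order tangency from Ding's rigidity result for these subspaces.
\end{abstract}

\maketitle

\section{Introduction}

Gap rigidity asks whether a compact complex submanifold of a Hermitian locally symmetric space can be recognized from the type of its tangent spaces. The model result, in the noncompact setting, is the following.

\begin{theorem}[Mok {\cite[Theorem 1]{Mok02}}]
In a quotient of an irreducible bounded symmetric domain of tube type and rank $\geq 2$ by a torsion free discrete group of automorphisms, every smooth compact curve whose nonzero tangent vectors all have maximal rank is totally geodesic.
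\end{theorem}

Eyssidieux and Mok \cite{EM04} extended this to a class of submanifolds of higher dimension, and Ding \cite{Din20} took up the dual problem. Let $M=G/P$ be an irreducible compact Hermitian symmetric space and let $X\subset M$ be a totally geodesic complex submanifold. The translates $gX$, $g\in G$, are the \emph{standard models} of $X$. When $X$ is the diagonal curve $\Delta$ of a maximal polysphere, the nonzero vectors tangent to standard models are those of maximal rank, and they are called \emph{generic}. Throughout, curves and submanifolds are smooth and connected. Our main purpose is to give a short proof of the main theorem of \cite{Din20}.

\begin{theorem}[Ding {\cite[Theorem 1.3]{Din20}}]\label{curve}
Let $M$ be an irreducible compact Hermitian symmetric space of tube type and rank $\geq 2$. If every nonzero tangent vector of a compact curve $C\subset M$ is generic, then $C$ is a standard model of $\Delta$.
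\end{theorem}

The proof in \cite{Din20} sends each point of $C$ to its osculating standard model and shows that the Chow space of standard models is affine. The osculating model comes from a type-by-type calculation. Affineness comes from a root computation of a totally real orbit, dimension counts in two double fibrations, homotopy sequences, and Matsushima's criterion. Earlier, Maszczyk \cite{Mas05} had used a matrix Schwarzian derivative to treat rational curves in the Grassmannian of $d$-planes in $\C^{2d}$, under a restriction on the splitting type of the tautological bundle.

Our proof works on $C$ itself and near a single point $o\in C$. A degree count shows that $C\cong\PP^1$, and that every section of $T(M)|_C$ with a double zero at $o$ extends to a vector field on $M$ with a double zero at $o$. We apply this to the difference between the Euler fields of $C$ and of $M$. It follows that $C$ is a cone, hence a line, in suitable Harish-Chandra coordinates.

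Ding also considered $(H_2)$-subspaces of any dimension (see Section \ref{H2}). For these we prove the following two results, in which $M$ need not be of tube type.

\begin{theorem}\label{affine}
For every $(H_2)$-subspace $X$ of an irreducible compact Hermitian symmetric space $M=G/P$, the orbit $G.[X]\subset \mathrm{Chow}(M)$ is an affine variety.
\end{theorem}

\begin{theorem}\label{general}
Let $X\subset M$ be as in Theorem \ref{affine}, and let $S\subset M$ be a compact complex submanifold. Suppose that for each $x\in S$ some standard model of $X$ passes through $x$ with tangent space $T_x(S)$. Then $S$ is a standard model of $X$.
\end{theorem}

Theorem \ref{affine} is \cite[Theorem 1.4]{Din20} without the assumption that $[T_o(X)]$ avoids a $P$-invariant hypersurface in the Grassmannian of $T_o(M)$. A trace computation replaces the use made there of the classification of $(H_2)$-subspaces. Theorem \ref{general} is \cite[Corollary 1.5]{Din20} without that assumption and without second order tangency. The removal of the latter was conjectured in \cite[Remark 1.8]{Din20}, where the case of subquadrics of a hyperquadric is deduced from Jahnke's work \cite{Jah05}. As in Ding's corollary, the tangent spaces of $S$ must lie in the orbit of $T_o(X)$. We make no claim for larger Zariski open sets of tangent spaces.

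\begin{remark}
Several ingredients have precedents. Lemma \ref{invertible} is \cite[Lemma 3.1]{Din20}, and we prove it by the usual $\mathfrak{sl}_2$ calculation. Formula \eqref{degree} is a compact counterpart of the Chern class computation in \cite{Mok02}. For $\Delta$ itself, the splitting $T(M)|_\Delta\cong\mathcal O(2)^{\dim M}$ is noted in \cite[Remark 3.5]{Din20}. Ding \cite{Din21} restricts the Euler field and the fields with a double zero to submanifolds with splitting tangent sequence. The proof of Theorem \ref{general} keeps the idea of \cite{Din20} of mapping $S$ to the Chow space, and combines it with an analogue of the conformal Gauss map \cite{Bry84,BC10}.
\end{remark}

Section \ref{prel} fixes notation and recalls standard facts. Section \ref{curves} contains the whole proof of Theorem \ref{curve}. Theorems \ref{affine} and \ref{general} are proved in Section \ref{higher}, which is independent of Section \ref{curves}.

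\section{Preliminaries}\label{prel}

\subsection{Hermitian symmetric spaces}
A general reference is \cite{Wol72}. Write $M=G/P=G_c/K$, with base point $o$, dimension $n$ and rank $r$. The Harish-Chandra decomposition
\[
\fg=\fm^+\oplus\fl^\C\oplus\fm^-,\qquad \fl=\mathrm{Lie}(K),
\]
is the decomposition into eigenspaces of $\ad Z$, with eigenvalues $1,0,-1$, for a central element $Z$ of $\fl^\C$. The subalgebras $\fm^\pm$ are abelian, and $P=M^-K^\C$ with $M^-=\exp\fm^-$. We identify $T_o(M)=\fm^+$ and, by the Killing form $B$, $T_o^*(M)=\fm^-$. On both spaces $K^\C$ acts by the adjoint action and $M^-$ acts trivially.

The map $z\mapsto\exp(z)\cdot o$ on $\fm^+$ gives the Harish-Chandra coordinates around $o$, in which $K^\C$ acts linearly. Each $A\in\fg$ generates a holomorphic vector field $\widehat A$ on $M$, and $g\in G$ carries $\widehat A$ to the field generated by $\Ad(g)A$. In coordinates, $\widehat A(z)$ is the $\fm^+$-component of $e^{-\ad z}A$. Thus for $a\in\fm^+$, $A\in\fl^\C$ and $u\in\fm^-$,
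\begin{equation}\label{fields}
\widehat a(z)=a,\qquad \widehat A(z)=[A,z],\qquad \widehat u(z)=Q(z)u:=\tfrac12[z,[z,u]].
\end{equation}
In particular $\widehat Z(z)=z$ is the Euler field.

Let $\alpha_1,\dots,\alpha_r$ be Harish-Chandra's strongly orthogonal roots of $\fm^+$. Their $\mathfrak{sl}_2$-triples $(e_i,h_i,f_i)$ commute with each other, so $e=\sum e_i\in\fm^+$, $h=\sum h_i$ and $f=\sum f_i\in\fm^-$ satisfy
\[
[h,e]=2e,\qquad [h,f]=-2f,\qquad [e,f]=h.
\]
The diagonal curve $\Delta$ is the closure in $M$ of the coordinate line $\C e$, and the generic vectors at $o$ form the $K^\C$-orbit of $e$.

By the Restricted Root Theorem \cite{Moo64}, $M$ is of tube type exactly when every root of $\fm^+$ agrees with some $\frac12(\alpha_i+\alpha_j)$ on the span of $h_1,\dots,h_r$. Since $\alpha_i(h)=2$, in this case $\ad h=\pm2$ on $\fm^\pm$, that is,
\begin{equation}\label{tube}
h=2Z.
\end{equation}
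This is the only property of tube type that we use.

\subsection{$(H_2)$-embeddings}\label{H2}
This subsection is needed only in Section \ref{higher}. Let a bar denote conjugation of $\fg$ with respect to $\mathrm{Lie}(G_c)$. It exchanges $\fm^+$ and $\fm^-$, and $B(A,\overline A)<0$ for $A\neq0$.

Let $X\ni o$ be a compact totally geodesic complex submanifold, and put $V=T_o(X)\subset\fm^+$. Then $\fs=V\oplus[V,\overline V]\oplus\overline V$ is a semisimple subalgebra whose vector fields are tangent to $X$, and $X$ is the closure of the coordinate subspace $V$. Satake's condition $(H_2)$ \cite{Sat65} asks that the element of $\fs$ defining the complex structure of $X$ be the one defining that of $M$. Equivalently,
\begin{equation}\label{eqH2}
Z\in[V,\overline V].
\end{equation}
We then call $X$ an \emph{$(H_2)$-subspace}.

A complex linear algebraic group, connected or not, is \emph{reductive} if its unipotent radical is trivial. We use two classical facts. The finite dimensional algebraic representations of a reductive group are completely reducible. If $H\subset G$ is a reductive algebraic subgroup, then $G/H$ is affine (see \cite{Ric77}).

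\section{Gap rigidity for diagonal curves}\label{curves}

Let $M$ and $C$ be as in Theorem \ref{curve}. After translating $C$ we may assume that $o\in C$. Put $E=T(M)|_C$.

\subsection{The tangent bundle along the curve}

\begin{lemma}\label{invertible}
If $v\in\fm^+$ is generic, then $Q(v):\fm^-\to\fm^+$ is bijective.
\end{lemma}

\begin{proof}
By $K^\C$-equivariance we may take $v=e$. Let $u\in\fm^-$. Using $[f,u]=0$ and \eqref{tube}, we get
\[
[f,[e,u]]=-[h,u]=2u,\qquad [f,[e,[e,u]]]=-[h,[e,u]]+[e,2u]=2[e,u].
\]
Hence $[f,[f,Q(e)u]]=2u$. So $Q(e)$ is injective, and $\dim\fm^-=\dim\fm^+$.
\end{proof}

\begin{proposition}\label{extend}
The curve $C$ is rational. Every holomorphic section of $E$ vanishing to order at least two at $o$ equals $\widehat u|_C$ for some $u\in\fm^-$.
\end{proposition}

\begin{proof}
The map $(v,u)\mapsto Q(v)u$ from $T_o(M)\times T_o^*(M)$ to $T_o(M)$ is $P$-equivariant, so it defines a holomorphic bundle map $S^2T(M)\otimes T^*(M)\to T(M)$. By Lemma \ref{invertible} this restricts to an isomorphism $T(C)^{\otimes2}\otimes E^*\cong E$. Taking degrees gives $2n\deg T(C)-\deg E=\deg E$. If $\gamma$ is the genus of $C$, we obtain
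\begin{equation}\label{degree}
\deg E=n(2-2\gamma).
\end{equation}
So the bundle $F=E\otimes\mathcal O_C(-2o)$ has degree $-2n\gamma$.

Parametrize $C$ near $o$ as $z(t)=tv+O(t^2)$, with $v$ generic. By \eqref{fields},
\[
\widehat u(z(t))=t^2Q(v)u+O(t^3)\qquad(u\in\fm^-).
\]
By Lemma \ref{invertible}, a basis of $\fm^-$ therefore gives $n$ sections of $F$ that are linearly independent in the fibre at $o$. Their wedge product is a nonzero section of the line bundle $\det F$, of degree $-2n\gamma\leq0$. Hence $\gamma=0$ and the wedge product has no zero. The $n$ sections thus trivialize $F$, and every global section of $F$ is a combination of them with constant coefficients.
\end{proof}

\subsection{Straightening the curve}

\begin{proof}[Proof of Theorem \ref{curve}]
Choose an affine coordinate $t$ on $C\cong\PP^1$ vanishing at $o$, and write $C$ near $o$ as $z(t)=tv+O(t^2)$. The vector field $t\,\partial_t$ is holomorphic on all of $C$. The section $t\,\partial_t-\widehat Z|_C$ of $E$ is given near $o$ by $tz'(t)-z(t)=O(t^2)$. By Proposition \ref{extend}, there is $u\in\fm^-$ with
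\[
t\,\partial_t=(\widehat Z+\widehat u)|_C.
\]
Now $\Ad(\exp(-u))(Z+u)=Z+u-[u,Z]=Z$. We replace $C$ by $\exp(-u)C$ and carry the coordinate $t$ along, which changes neither $o$ nor $v$. Then $t\,\partial_t=\widehat Z|_C$, that is, $tz'(t)=z(t)$. Hence $z(t)=tv$.

As $v$ is generic, $v=\Ad(k)e$ for some $k\in K^\C$. The irreducible compact curves $C$ and $k\Delta$ then agree near $o$, so they are equal.
\end{proof}

\begin{remark}
The same proof applies to a holomorphic immersion $\varphi:C\to M$ of a compact Riemann surface with generic tangent vectors, taking $E=\varphi^*T(M)$. It shows that $\varphi$ is an isomorphism onto a standard model.
\end{remark}

\section{Affineness of the Chow space and gap rigidity for $(H_2)$-subspaces}\label{higher}

Let $X\ni o$ be an $(H_2)$-subspace and $V=T_o(X)$. Consider the algebraic groups
\[
H=\{g\in G: gX=X\},\qquad J=\{k\in K^\C:\Ad(k)V=V\},
\]
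with Lie algebras $\fh$ and $\fj$. Since $X$ is the closure of $V$, we have $J\subset H$.

\subsection{The stabilizer of a standard model}
The algebra $\fh$ consists of the $A\in\fg$ for which $\widehat A$ is tangent to the coordinate subspace $V$. The three kinds of fields in \eqref{fields} are homogeneous of different degrees, so
\begin{equation}\label{stab}
\fh=V\oplus\fj\oplus U,\qquad U=\{u\in\fm^-:Q(v)u\in V\text{ for all }v\in V\}.
\end{equation}

\begin{lemma}\label{reductive}
We have $U=\overline V$, and the groups $H$ and $J$ are reductive.
\end{lemma}

\begin{proof}
Since $\fs\subset\fh$, we have $\overline V\subset U$, and $Z\in[\fh,\fh]$ by \eqref{eqH2}. Commutators have trace zero, so
\[
0=\operatorname{tr}(\ad Z|_{\fh})=\dim V-\dim U.
\]
Thus $U=\overline V$. It follows that $[\fj,\overline V]\subset\fh\cap\fm^-=\overline V$, and conjugating gives $[\overline{\fj},V]\subset V$. Hence $\fj$ and $\fh$ are stable under conjugation.

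Let $L$ be $H$ or $J$, and let $A$ lie in the Lie algebra of its unipotent radical. Then $A$ acts by zero on every composition factor of the $L$-module $\fg$, so $B(A,A')=0$ for all $A'\in\mathrm{Lie}(L)$. Taking $A'=\overline A$ gives $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
The orbit $G.[X]$ is isomorphic to $G/H$, and $H$ is reductive by Lemma \ref{reductive}.
\end{proof}

\subsection{A holomorphic map from the submanifold to the Chow space}
An osculating standard model is not known in advance to exist. Instead we single out a tangent one by normalizing the second fundamental form.

Let $\Sigma$ be the space of homogeneous quadratic maps $V\to\fm^+/V$. A germ of submanifold $Y$ at $o$ with $T_o(Y)=V$ is a graph over $V$, and the quadratic term of the graph is an element $\sigma(Y)\in\Sigma$. Explicitly, $\sigma(Y)(v)=w\bmod V$ for any curve $tv+t^2w+O(t^3)$ in $Y$.

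For $u\in\fm^-$, integrating $\widehat u$ shows that $\exp(u)$ acts near $o$ by $z\mapsto z+Q(z)u+O(|z|^3)$ (compare \cite[Lemma 4.3]{Tsa93}). Hence, for $k\in J$ and $u\in\fm^-$,
\begin{equation}\label{rule}
\sigma(\exp(u)kY)=k\cdot\sigma(Y)+\delta(u),\qquad\text{where }\delta(u)(v)=Q(v)u\bmod V.
\end{equation}
The linear map $\delta:\fm^-\to\Sigma$ is $J$-equivariant, and its kernel is $U\subset\fh$ by \eqref{stab}. As $J$ is reductive, we can fix a $J$-invariant decomposition
\[
\Sigma=\delta(\fm^-)\oplus\Sigma_0.
\]

\begin{proof}[Proof of Theorem \ref{general}]
Call $g\in G$ \emph{adapted} at $x\in S$ if
\[
g\cdot o=x,\qquad T_o(g^{-1}S)=V,\qquad \sigma(g^{-1}S)\in\Sigma_0.
\]

Adapted elements exist and can locally be chosen holomorphically in $x$. Indeed, $H$ is transitive on $X$, so by hypothesis $x\mapsto[T_x(S)]$ maps $S$ into the $G$-orbit of $[V]$ in the Grassmann bundle of $T(M)$. This orbit is a locally closed submanifold, and the orbit map from $G$ has local holomorphic sections. So locally on $S$ there is a holomorphic $g(x)$ satisfying the first two conditions. Then $\sigma(g(x)^{-1}S)$ is holomorphic in $x$. Using a linear right inverse of $\delta:\fm^-\to\delta(\fm^-)$, write its $\delta(\fm^-)$-component as $\delta(u(x))$ with $u(x)$ holomorphic. By \eqref{rule}, $g(x)\exp(u(x))$ is adapted at $x$.

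If $g$ and $g'$ are both adapted at $x$, then $gH=g'H$. Indeed, $g'^{-1}g$ fixes $o$ and $V$, so it equals $\exp(u)k$ with $u\in\fm^-$ and $k\in J$. By \eqref{rule},
\[
\delta(u)=\sigma(g'^{-1}S)-k\cdot\sigma(g^{-1}S)\in\Sigma_0.
\]
Hence $\delta(u)=0$, so $u\in\fh$ and $g'^{-1}g\in H$.

Sending $x$ to the coset of an element adapted at $x$ therefore defines a holomorphic map $S\to G/H$. Since $S$ is compact and connected and $G/H$ is affine, this map has a constant value $g_0H$. If $g$ is adapted at $x$, then $x=g\cdot o\in gX=g_0X$. Thus $S\subset g_0X$. Both are compact connected manifolds of dimension $\dim V$, so $S=g_0X$.
\end{proof}

\begin{remark}
For a smooth linear section $X$ of a hyperquadric, $\Sigma_0$ can be taken to be the space of trace-free forms. The map $S\to G/H$ is then the holomorphic version of the conformal Gauss map, which assigns to each point its central sphere \cite{Bry84,BC10}.
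\end{remark}

\end{document}
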